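\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ant}{Ant}

\begin{document}
\title{Recognizing buildings among building-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Balser and Lytchak
that characterizes spherical buildings among building-like spaces.
The apartments and the Weyl group are constructed directly.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to give a direct proof of the main theorem of
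Balser and Lytchak in \cite{BL}. The theorem concerns CAT(1) spaces $X$
satisfying a condition that holds in every closed convex subset of a
spherical building:

\smallskip
$(*)$ Every $x\in X$ admits a number $r_x>0$ such that all triangles $xyz$
with $d(x,y)<r_x$ are spherical, whatever the third vertex $z$ is.
\smallskip

A CAT(1) space of finite geometric dimension that satisfies $(*)$ is called
\emph{building-like}.

\begin{thm}[{\cite[Thm.\ 1.1]{BL}}]\label{main}
Let $X$ be an $n$-dimensional building-like space. Then each of the
following conditions implies all the others:
\begin{enumerate}
\item $X$ is a spherical building;
\item $X$ is geodesically complete;
\item every point of $X$ has an antipode;
\item some subset of $X$ is isometric to the unit sphere $S^n$;
\item $X$ is not contractible;
\item $X$ has radius $\pi$.
\end{enumerate}
\end{thm}

The main difficulty is to produce the building structure. In \cite{BL} this
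step is quoted from Lytchak's work on the rigidity of buildings and joins:
by \cite[Prop.\ 4.5]{Ly}, a finite-dimensional geodesically complete CAT(1)
space is a building if every point has a discrete set of antipodes. The
second difficulty, which arises for condition $(6)$, is to find a
\emph{regular} point, near which $X$ is isometric to a sphere. In \cite{BL}
this is done by an induction on the dimension that uses the structure of the
links and a theorem of Kleiner \cite[Thm.\ B]{Kl}.

Our proof uses no recognition theorem for buildings and no result of
\cite{BL}. It needs only the basic facts recalled in Section~\ref{prelim},
and it rests on two observations. First, if each point $x$ is replaced by the
function $\cos d(x,\cdot)$, then $(*)$ becomes a linear relation, and linear
algebra yields a dense set of regular points. Second, the logarithmic map at a
regular point is piecewise linear on every sphere of maximal dimension. Its
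linear pieces differ by reflections that preserve the singular set, and such
reflections generate the Weyl group. The same map, being a retraction onto a
sphere, shows that $X$ is not contractible.

\begin{rem}
Lytchak's criterion does not assume $(*)$, and we do not reprove it. Our
argument is short because it uses $(*)$ throughout.
\end{rem}

Several ideas are borrowed. Close points, the discreteness of antipodes, the
invariance of regularity under passing to antipodes, and the arguments that
start from $(5)$ and from $(6)$ come from \cite{BL}; see also \cite{Ly}.
Lemma~\ref{sphere} is a variant of the lune lemma \cite[L.\ 2.5]{BB}, and our
retractions are metric versions of those of Tits \cite{Ti}. Recovering a Weyl
group from the singular set is familiar from the reduction of weak buildings
to thick ones (\cite{Sc}, \cite[Sect.\ 3.7]{KL}); compare also \cite{CL}. The
closest argument known to us is Kramer's \cite{Kr}. Building on \cite{Se} and
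\cite{BL}, he treats convex subcomplexes of a given building, and we follow
him in the proof of Lemma~\ref{twopoints}. In his setting the ambient complex
supplies the regular points, the piecewise linear structure and the
finiteness of the Weyl group, all of which have to be derived from $(*)$
here. Finally, Gram matrices of cosines are a classical tool of distance
geometry, nested cone neighborhoods are standard in piecewise linear topology,
and a related linearization appears in \cite{LS}.

\medbreak
The paper is organized as follows. Regular points are found in
Section~\ref{regsec}, apartments in Section~\ref{apsec}, and the Weyl group and
the atlas in Section~\ref{weylsec}. Theorem~\ref{main} is deduced in
Section~\ref{endsec}.

\section{Preliminaries}\label{prelim}
\subsection{Notations}
Spaces are non-empty and balls are open. The radius of $X$ is
$\inf_x\sup_z d(x,z)$. A space isometric to $S^k$ is regarded as the unit
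sphere of a Euclidean vector space. So we may speak of the point $-x$ in it,
of linear maps, and of \emph{hyperspheres}, by which we mean great spheres of
codimension one.

\subsection{CAT(1) spaces}
In a CAT(1) space, points $x,y$ with $d(x,y)<\pi$ are joined by a unique
geodesic $xy$, which depends continuously on its ends, and local geodesics of
length at most $\pi$ are geodesics \cite[Prop.\ II.1.4]{BH}. A subset is
\emph{convex} if it contains $xy$ for every such pair of its points. Subsets
isometric to $S^k$ are convex. Points at distance at least $\pi$ are
\emph{antipodes}, and $\Ant(z)$ denotes the set of antipodes of $z$.

A space is \emph{geodesically complete} if every non-constant geodesic extends
to a local geodesic defined on $\R$. We do not count the one-point space as
geodesically complete; Theorem~\ref{main} requires this convention for $n=0$.

The \emph{geometric dimension} \cite{Kl} of a discrete space is $0$. For any
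other CAT(1) space it is one more than the supremum of the dimensions of the
links. By induction, a space containing an isometric copy of a non-empty open
subset of $S^k$ has dimension at least $k$.

\subsection{Buildings}\label{builddef}
Like \cite{BL}, we use the definition of \cite[Sect.\ 3]{KL}. Let $W$ be a
finite group generated by reflections of a unit sphere $S$. A CAT(1) space $X$
is a \emph{building} modelled on $(S,W)$ if there is a family of isometric
embeddings $S\to X$, called \emph{charts}, that is closed under precomposition
with $W$ and satisfies:
\begin{itemize}
\item[(B1)] any two points lie in the image of one chart;
\item[(B2)] for any charts $\iota_1,\iota_2$, the partially defined map
$\iota_2^{-1}\iota_1$ is the restriction of an element of $W$.
\end{itemize}
A building modelled on $S^k$ has dimension $k$, since for $k\geq1$ its links
are buildings modelled on $S^{k-1}$ \cite[Sect.\ 3]{KL}.

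\subsection{Close points}
A triangle is \emph{spherical} if its vertices lie in a convex subset isometric
to a convex subset of $S^2$. Points $x,y$ are \emph{close} if $xyz$ is spherical
for every $z$. This relation is symmetric.

From now on $X$ is a building-like space of dimension $n$. Taking $y=x$ in
$(*)$ shows that all distances are at most $\pi$, and we choose $r_x\leq\pi$.
If $x,y$ are close and $z$ is an antipode of $x$, then, as in $S^2$,
\begin{equation}\label{anti}
d(x,y)+d(y,z)=\pi .
\end{equation}
In particular, the closed set $\Ant(z)$ is discrete.

\section{Regular points}\label{regsec}
\subsection{Linearization}
Identify each $x\in X$ with the function $\cos d(x,\cdot)$, and let $V$ be the
real vector space spanned by these functions. For $f=\sum a_ix_i$ and
$h=\sum b_jy_j$ in $V$ set
\[
\la f,h\ra=\sum_{i,j}a_ib_j\cos d(x_i,y_j)=\sum_j b_jf(y_j)=\sum_i a_ih(x_i).
\]
The last two expressions show that this symmetric bilinear form is well
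defined. In general it is indefinite.

Let $x,y$ be close with $0<d(x,y)<\pi$, and let $w\in xy$. Then
\[
\sin d(x,y)\cdot w=\sin d(w,y)\cdot x+\sin d(x,w)\cdot y
\]
in $V$, because after evaluation at a point $z$ this is an identity in the
spherical triangle $xyz$. Hence every non-zero combination of $x$ and $y$ with
non-negative coefficients is a positive multiple of a point of $xy$.

\begin{defn}
A \emph{chain} of length $k$ consists of points $x_0,\dots,x_k$ of $X$ that are
linearly independent in $V$, together with balls $B_0\supset\dots\supset B_k$,
where $B_i$ has center $x_i$ and radius at most $r_{x_i}$. It is
\emph{maximal} if no further point and ball can be appended.
\end{defn}

\begin{lem}\label{chain}
For any chain, the form is positive definite on the span $E$ of
$x_0,\dots,x_k$, and $k\leq n$. If the chain is maximal, then some point
$p\in B_0$ in the convex hull of $x_0,\dots,x_k$ has a neighborhood in $X$
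isometric to an open subset of $S^k$.
\end{lem}

\begin{proof}
Every non-zero non-negative combination of $x_i,\dots,x_k$ is a positive
multiple of a point of $B_i$ lying in the convex hull of $x_i,\dots,x_k$ in
$X$. This follows by descending induction on $i$, since each $y\in B_{i+1}$ is
close to $x_i$ and $x_iy\subset B_i$. Let $\Delta\subset B_0$ be the set of
points obtained for $i=0$.

Take $q\in\Delta$ with all coefficients positive, and let $0\neq v\in E$ satisfy
$\la q,v\ra=0$. For small $t>0$ we have $q+tv=\lambda u$ with $\lambda>0$ and
$u\in\Delta\setminus\{q\}$. Pairing with $q$ gives $1=\lambda\cos d(q,u)$, so
$\lambda>1$. Since $\lambda^2=1+t^2\la v,v\ra$, we get $\la v,v\ra>0$. Thus $E$
is Euclidean. As $\la x,y\ra=\cos d(x,y)$, the set $X\cap E$ lies isometrically
in the unit sphere of $E$, and $\Delta$ is a $k$-dimensional simplex in this
sphere. Hence $k\leq n$.

If the chain is maximal, then $B_k\subset E$. Choose an inner point $p$ of
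$\Delta$ in $B_k$. A small ball of $X$ around $p$ lies in $E$, and a small ball
around $p$ in the unit sphere of $E$ lies in $\Delta\subset X$. So for small
radii these balls coincide.
\end{proof}

\subsection{The logarithmic map}\label{logsec}
Suppose that a ball $U$ around $p\in X$, of radius at most $r_p$, is isometric to
a ball of the same radius in $S^k$, and identify the two. Define
$\rho_p\colon X\to S^k$ as follows. It fixes $p$ and sends all antipodes of $p$ to
$-p$. Any other point $z$ is sent to the point at distance $d(p,z)$ from $p$ on
the geodesic of $S^k$ that starts like $pz$. Thus $\rho_p$ is the identity on $U$.

\begin{lem}\label{log}
The map $\rho_p$ is $1$-Lipschitz. It preserves the distance between $x$ and $y$
whenever $x$ is close to $y$ or to $p$.
\end{lem}

\begin{proof}
The map preserves distances to $p$ and angles at $p$. So the inequality
$d(\rho_px,\rho_py)\leq d(x,y)$ is the angle comparison if $pxy$ has perimeter less
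than $2\pi$. Otherwise it follows by joining $\rho_px$ to $\rho_py$ through $-p$.
If $x$ is close to $y$ or to $p$, then $pxy$ is spherical, and equality holds by
the law of cosines.
\end{proof}

\subsection{Density}
By Lemma~\ref{chain}, every chain extends to a maximal one, and a maximal chain
of length $k$ gives a map $\rho_p\colon X\to S^k$. The points of any other chain
are pairwise close, so $\rho_p$ preserves their Gram matrix, which is
non-singular. Hence there are at most $k+1$ of them. Therefore \emph{all maximal
chains have the same length}. We denote it by $m$ and note that $m\leq n$.

\begin{defn}
A point is \emph{regular} if it has a neighborhood in $X$ isometric to an open
subset of $S^m$, and \emph{singular} otherwise. An \emph{apartment} is a subset
of $X$ isometric to $S^m$.
\end{defn}

The set of regular points is open.

\begin{prop}\label{dense}
The regular points are dense in $X$ and in every apartment. No subset of $X$ is
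isometric to $S^l$ with $l>m$.
\end{prop}

\begin{proof}
Any point $x_0$, with an arbitrarily small ball $B_0$, begins a maximal chain. By
Lemma~\ref{chain}, $B_0$ contains a regular point.

Now let $x_0$ lie in a subset $A$ isometric to $S^l$. Every non-empty open subset
of $A$ spans $\R^{l+1}$. So we can successively choose points
$x_i\in A\cap B_{i-1}$ and small balls $B_i$, for $i=1,\dots,l$, such that
$x_0,\dots,x_l$ are independent in $\R^{l+1}$. Their Gram matrix is non-singular,
so they are independent in $V$ and form a chain. Thus $l\leq m$. If $l=m$, the
chain is maximal, and the regular point given by Lemma~\ref{chain} lies in the
convex set $A$.
\end{proof}

\section{Apartments}\label{apsec}
\subsection{Antipodes of regular points}
For antipodes $p,\hat p$ set
\[
A(p,\hat p)=\{x\in X: d(p,x)+d(x,\hat p)=\pi\}.
\]
By \eqref{anti}, this set contains all points close to $p$ or to $\hat p$.

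\begin{lem}\label{sphere}
If $p$ is regular, then $\rho_p$ maps $A(p,\hat p)$ isometrically onto $S^m$. In
particular, $A(p,\hat p)$ is an apartment and $\hat p$ is regular.
\end{lem}

\begin{proof}
Write $\rho=\rho_p$. The set $A(p,\hat p)$ consists of $p$, $\hat p$ and all
geodesics between them, and $\rho$ maps these geodesics isometrically onto half
circles from $p$ to $-p$. All half circles occur, since $U\subset A(p,\hat p)$.

As $\rho$ is $1$-Lipschitz, it remains to show $d(x,y)\leq d(\rho x,\rho y)$ for
inner points $x,y$ of two such geodesics. If they leave $p$ in opposite
directions, then a shortest arc from $\rho x$ to $\rho y$ passes through $p$ or
$-p$, and the triangle inequality suffices. Otherwise choose
$u,v\in U\setminus\{p\}$ on $px$ and $py$. The triangle $uv\hat p$ has perimeter less
than $2\pi$, and $u,v,-p$ are the vertices of a comparison triangle in $S^m$. The
points $x,y$ lie on its sides and have the comparison points $\rho x,\rho y$. So
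the CAT(1) inequality applies.

Finally, $\hat p$ is regular because $A(p,\hat p)$ is a neighborhood of it.
\end{proof}

Thus two antipodes are either both regular or both singular.

\subsection{Retractions}
The next statement collects what we need about a single apartment.

\begin{cor}\label{retract}
Let $A$ be an apartment and $p\in A$ a regular point. Then $A$ contains all points
close to $p$, and there is a $1$-Lipschitz retraction
$\rho=\rho_{p,A}\colon X\to A$ such that:
\begin{enumerate}
\item[(a)] $d(\rho x,\rho y)=d(x,y)$ if $x$ is close to $y$ or to $p$;
\item[(b)] $\rho$ maps each apartment through $p$ isometrically onto $A$;
\item[(c)] for each $z\in X$ the point $-\rho z\in A$ is an antipode of $z$, and its
distance to $p$ is $\pi-d(p,z)$;
\item[(d)] $z$ is regular if and only if $\rho z$ is regular.
\end{enumerate}
\end{cor}

\begin{proof}
An apartment through $p$ is contained in $A(p,\hat p)$, where $\hat p$ is the
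antipode of $p$ in that apartment. Both sets are isometric to $S^m$, so they are
equal. This gives the first claim and allows us to set
$\rho=(\rho_p|_A)^{-1}\circ\rho_p$. Lemmas~\ref{log} and~\ref{sphere} give (a) and
(b). We have $d(z,-\rho z)\geq d(\rho z,-\rho z)=\pi$ and $d(p,\rho z)=d(p,z)$, which
proves (c). Now $z$ and $\rho z$ have a common antipode, and (d) follows.
\end{proof}

\begin{lem}\label{twopoints}
If $X$ contains an apartment, then any two points $x,y$ lie in a common apartment.
\end{lem}

\begin{proof}
The given apartment contains a regular point by Proposition~\ref{dense}. So every
point has an antipode by Corollary~\ref{retract}(c). Choose regular points $p$ close
to $x$ and $q$ close to $y$. By Lemma~\ref{sphere}, $q$ lies in an apartment $A$. The
point $\hat p=-\rho_{q,A}(p)$ is an antipode of $p$ with $d(q,\hat p)=\pi-d(q,p)$.
Hence the apartment $A(p,\hat p)$ contains $p$ and $q$. By Corollary~\ref{retract} it
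contains $x$ and $y$.
\end{proof}

\section{The Weyl group}\label{weylsec}
This section is devoted to the following result.

\begin{prop}\label{building}
If $X$ contains an apartment, then it is a building modelled on $S^m$.
\end{prop}

If $m=0$, then distinct points have distance $\pi$ by Lemma~\ref{twopoints}, and $X$
is a building with $W=\{\pm1\}$. So we assume that $m\geq1$, and we fix an apartment $S$.

\subsection{Walls}
A hypersphere of an apartment is called a \emph{wall} if all its points are singular.

\begin{lem}\label{circle}
If a great circle $c$ of an apartment $A$ contains a regular point $q$, then it
contains only finitely many singular points.
\end{lem}

\begin{proof}
By compactness it suffices to show that each singular point $x\in c$ is isolated among
the singular points of $c$. The points $q$ and $-q$ are both regular, and the geodesics
from $x$ to them run along $c$ in opposite directions. By symmetry it is enough to show
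that an inner point $y$ of $xq$ with $d(x,y)<r_x$ is regular.

Let $\rho=\rho_{q,A}$, and let $U\subset A$ be a ball around $q$ consisting of regular
points close to $q$. The geodesics $xu$ with $u\in U$ cover a neighborhood of $y$ in $A$.
So if $z\in X$ is sufficiently near $y$, then $z$ is close to $x$, and $\rho z\in xu$ for
some $u\in U$. By Corollary~\ref{retract}(a),
\[
d(x,z)+d(z,u)=d(x,\rho z)+d(\rho z,u)=d(x,u)<\pi .
\]
Hence $z\in xu\subset A$. Thus $A$ is a neighborhood of $y$ in $X$.
\end{proof}

\begin{cor}\label{walls}
A hypersphere $H$ of an apartment is a wall as soon as some non-empty open subset of $H$
consists of singular points. Each apartment has only finitely many walls.
\end{cor}

\begin{proof}
For $m=1$ the first claim holds because $H$ is a pair of antipodes. For $m\geq2$, a great
circle in $H$ through a regular point and a point of the open subset would contradict
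Lemma~\ref{circle}.

For the second claim choose an orthonormal basis $p,e_1,\dots,e_m$ in the apartment, with
$p$ regular. Let $c_i$ be the great circle through $p$ and $e_i$. A wall meets each $c_i$ in
a singular point $h_i\neq\pm p$. The points $h_1,\dots,h_m$ are linearly independent, so
they determine the wall. By Lemma~\ref{circle} there are finitely many choices for them.
\end{proof}

Let $W$ be the group generated by those reflections in walls of $S$ that preserve the set
of singular points of $S$. It permutes the finitely many unit normals of the walls and
fixes every vector orthogonal to all of them. Hence \emph{$W$ is finite}.

\subsection{Charts}
Fix a regular point $p\in S$ and set $\rho=\rho_{p,S}$.

\begin{lem}\label{fold}
For every apartment $A$ there is an isometry $g\colon A\to S$ such that $\rho(x)$ lies in
the $W$-orbit of $g(x)$ for all $x\in A$.
\end{lem}

\begin{proof}
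We first show that $\rho|_A$ is piecewise linear. For $u\in X$ the set $F_u=\Ant(u)\cap A$ is
compact and discrete, hence finite. For all $x\in A$ we have
\[
\min_{a\in F_u}d(x,a)=\pi-d(x,u).
\]
Indeed, $\geq$ is the triangle inequality. For regular $x$ equality is attained at
$a=-\rho_{x,A}(u)$, and the regular points are dense in $A$. If $u\in S$ is close to $p$,
then Corollary~\ref{retract}(a) gives
\[
\la\rho x,u\ra=\cos d(x,u)=-\max_{a\in F_u}\la x,a\ra\qquad(x\in A).
\]
Let $u$ run through $m+1$ linearly independent such points. The bisectors of the pairs of
distinct points in each of these sets $F_u$ are finitely many hyperspheres. They cut $A$ into
closed $m$-dimensional cells, and on each cell $P$ the map $\rho$ agrees with a linear map $g_P$.

Next let $q\in A$ be regular, and choose an apartment $A'$ containing $p$ and $q$. By
Corollary~\ref{retract}, the map $\rho\circ\rho_{q,A'}|_A$ is an isometry $A\to S$ that sends
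regular points to regular points and singular points to singular points. It agrees with $\rho$
near $q$, because $A'$ is a neighborhood of $q$. In particular, $\rho|_A$ is injective near every
regular point. Moreover, taking $q$ in the interior of $P$, we see that $g_P$ is an isometry
$A\to S$ that maps the singular set of $A$ onto that of $S$.

Now let $P$ and $Q$ be adjacent cells, so that near some point $x$ they are the two sides of a
hypersphere $H$. The isometries $g_P$ and $g_Q$ agree on $H$ near $x$, hence on all of $H$.
Suppose that they are different. Then $g_Q=g_P\sigma$, where $\sigma$ is the reflection in $H$.
So $\rho\sigma=\rho$ near $x$, and $\rho|_A$ is not locally injective at the points of $H$ near
$x$. These points are therefore singular, and $H$ is a wall by Corollary~\ref{walls}. Hence
$g_Qg_P^{-1}$ is the reflection in the wall $g_P(H)$ of $S$. It preserves the singular set, so it
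belongs to $W$.

Any two cells are joined by a sequence of adjacent cells, as one sees by following a generic
geodesic. So for any fixed cell $P$ all the maps $g_Q$ lie in $Wg_P$, and we can take $g=g_P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{building}]
Call an isometric embedding $\iota\colon S\to X$ a chart if $\rho(\iota x)\in Wx$ for all $x\in S$.
This family is closed under precomposition with $W$. By Lemma~\ref{fold} every apartment is the
image of a chart, namely of $g^{-1}$. So (B1) is Lemma~\ref{twopoints}.

Let $\iota_1,\iota_2$ be charts whose images meet. The map $\iota_2^{-1}\iota_1$ is defined on a
convex subset $C$ of $S$. It preserves distances, so it is the restriction of a linear map $f$. For
$x\in C$ the point $\rho(\iota_1x)=\rho(\iota_2fx)$ lies in the orbits of both $x$ and $fx$, whence
$fx\in Wx$. Thus the convex cone over $C$ is covered by the finitely many subspaces $\ker(f-w)$,
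$w\in W$. The cone has inner points in its linear span, so one of these subspaces contains it.
This proves (B2).
\end{proof}

\section{The equivalences}\label{endsec}

\begin{proof}[Proof of Theorem~\ref{main}]
Let (A) be the statement that $X$ contains an apartment. We first prove the cycle
$(1)\to(2)\to(3)\to(6)\to(\mathrm A)\to(1)$.

In a building, a short end piece of a geodesic lies in the image of a chart, where it can be
continued along a great circle. This gives $(1)\to(2)$.

Assume $(2)$ and let $x\in X$. Take a point $y\neq x$. Either $y$ is an antipode of $x$, or we
obtain one by extending $xy$ to length $\pi$. This gives $(3)$, and $(3)\to(6)$ is immediate.

Assume $(6)$. Let $p$ be a regular point, and let $U$ be a ball around it as in
Subsection~\ref{logsec}, of radius $\varepsilon$. Choose $z$ with $d(p,z)>\pi-\varepsilon$. Then
$u=-\rho_p(z)$ lies in $U$, and $d(u,z)=d(u,\rho_pz)=\pi$ by Lemma~\ref{log}. So the regular point
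$u$ has an antipode, and Lemma~\ref{sphere} gives (A). Proposition~\ref{building} closes the cycle.

If (A) holds, then $X$ is a building modelled on $S^m$. Hence $m=n$, and $(4)$ holds. Conversely,
$(4)$ implies $n\leq m$ by Proposition~\ref{dense}. Hence $m=n$, and (A) holds.

Finally, if (A) holds, then $X$ retracts onto a sphere by Corollary~\ref{retract}, which gives
$(5)$. If some point $x$ has no antipode, then the geodesics issuing from $x$ define a contraction
of $X$. Thus $(5)$ implies $(3)$.
\end{proof}

\end{document}
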